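# Chiral low-energy theorems for the $f_0(500)$ region in the $D_{(s)}^+\to\pi^+\pi^+\pi^-$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $f_0(500)$ is prominent in $D^+\to\pi^+\pi^+\pi^-$ and is not seen in $D_s^+\to\pi^+\pi^+\pi^-$. This has been explained by keeping only the $W$-emission diagrams and fitting their strengths. We derive the difference between the two low-mass sources from $SU(2)$ chiral symmetry, for all weak topologies and with no assumption about the nature of the scalar mesons. In the chiral limit the $D_s^+$ amplitude vanishes at all three corners of the Dalitz plot, while the corner values for the $D^+$ are $D\to\pi\pi$ amplitudes. This gives parameter-free relations for the measured $\pi^+\pi^-$ $S$-waves at threshold. For the $D_s^+$ we predict the magnitude $3.7$ and the phase $159^\circ$ in the LHCb normalization. The $W$-emission model has no such term, and the constant previously fitted to the LHCb data has magnitude $5.8$ and phase $157^\circ$. For the $D^+$, the $\pi^+\pi^0$ branching fraction predicts a threshold strength of $7.8\pm0.5$, and the LHCb amplitude gives $10.3\pm1.5$. Chiral corrections of about 30% are expected. A dispersive sum rule shows that the direct source of the $f_0(500)$ vanishes in the $D_s^+$ decay.

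## I. Introduction

The structure of the light scalar mesons is a long-standing question, and three-body charm decays supply some of the most precise data on it. The LHCb Collaboration has extracted the $\pi^+\pi^-$ $S$-wave in $D^+\to\pi^+\pi^+\pi^-$, where both the $f_0(500)$ and the $f_0(980)$ appear [1]. In $D_s^+\to\pi^+\pi^+\pi^-$, the LHCb, BABAR, and BESIII Collaborations find a strong $f_0(980)$ and only a small, flat amplitude at low mass [2–4].

These decays have been studied with unitarized chiral amplitudes [5,6] and with scalar form factors [7]. Wang and Liang [8] treated them together in the chiral unitary approach (ChUA). They hadronize the external and internal $W$-emission diagrams and find a tree-level three-pion vertex for the $D^+$ and none for the $D_s^+$, which accounts for the observed pattern. A similar qualitative argument is given in Ref. [2].

This explanation leaves three problems. It omits $W$-annihilation, which is Cabibbo favored for the $D_s^+$ and can produce three pions directly. The strength of the $D^+$ vertex is a fit parameter. Finally, as noted in Ref. [8], the $D_s^+$ amplitude comes out too small below $0.8$ GeV, and its phase is poorly described there. Achasov and Shestakov [9] do describe this region, by fitting complex production constants. They identify the origin of the phases as an open problem.

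In the present work we show that chiral symmetry addresses all three points. The basic tool is the soft-pion theorem [10]. It relates $K\to3\pi$ to $K\to2\pi$ [11], and our corner values for the $D^+$ are the charm counterparts of those relations. Our argument for the $D_s^+$ parallels that of Sutherland for $\eta\to3\pi$ [12]. In charm decays, chiral Lagrangians have been used for nonresonant amplitudes [13], and Kou, Moskalets, and Moussallam have tested soft-pion relations in $D\to\bar K\pi\pi$ [14]. In three-pion analyses, an Adler zero has been discussed as a possible feature of the $S$-wave alone [5,15]. The symmetry constrains the *sum* of the waves, however, and so it ties the $S$-wave to the measured $\rho$ and $f_2(1270)$ couplings. To our knowledge the resulting threshold relations, their comparison with the data, and the sum rule for the $f_0(500)$ source are new.

Section II contains the derivations, Sec. III the comparison with experiment, and Sec. IV a summary.

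## II. Formalism

We label the pions $\pi^+(p_1)\pi^+(p_2)\pi^-(p_3)$ and write the amplitude as $t(s_{13},s_{23})$, with $s_{ij}=(p_i+p_j)^2$. The masses of the charmed meson and the pion are $M$ and $m$, so $s_{12}+s_{13}+s_{23}=M^2+3m^2$. The pion decay constant is $F=92.2$ MeV. We work to first order in $G_F$ and neglect $m_u-m_d$ and electromagnetic effects, including electroweak penguins. The chiral limit means $m_u=m_d=0$. No expansion in $m_s$ or $1/m_c$ is made.

The current-current operators in the weak Hamiltonian $H$ contain only left-handed quarks. In the QCD penguin operators, right-handed $u$ and $d$ quarks occur only in a flavor-singlet sum, and the chromomagnetic operator contains none. Hence $H$ is invariant under $SU(2)_R$. In the chiral limit the current $R^a_\mu=(V^a_\mu+A^a_\mu)/2$ is conserved, and its Ward identity has no commutator term:

$$
q^\mu\int d^4x\,e^{iqx}\,\langle\pi\pi|T\,R^a_\mu(x)H(0)|D\rangle=0 .\tag{1}
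$$

Only terms of order $1/q$ in the integral survive as $q\to0$. One is the pion pole of the axial current, which gives $F$ times the three-pion amplitude. The others come from inserting the current on an external line. By parity, the axial current has no matrix element between two pseudoscalar mesons. The vector current gives the isospin generator $I^a$ of each line, with opposite signs for incoming and outgoing lines. We thus obtain the standard formula [10,11]

$$
\lim_{q\to0}t\big(D\to\pi^a(q)\,\pi\pi\big)=\frac{\eta}{F}\,\langle\pi\pi|[I^a,H]|D\rangle ,\tag{2}
$$

where $\eta$ is a conventional phase, the same for all $a$. Since Eq. (2) concerns the full matrix element of $H$, it includes emission, annihilation and penguin topologies and all final state interactions.

### A. The decay of $D_s^+\to\pi^+\pi^+\pi^-$

Here $H$ has the flavor structure $(\bar sc)(\bar ud)$ and is a component of an isovector. The same is true of every nonzero $[I^a,H]$. Acting on the isoscalar $D_s^+$, these operators produce states with $I=1$. Two pions from a spinless meson are in an $S$-wave and must have $I=0$ or $2$. The right-hand side of Eq. (2) therefore vanishes, whichever pion is soft. Taking $p_3$, $p_1$ and $p_2$ to zero in turn gives

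$$
t_{D_s^+}(0,0)=t_{D_s^+}(0,M^2)=t_{D_s^+}(M^2,0)=0 .\tag{3}
$$

The same three zeros occur in $D_s^+\to\pi^+\pi^0\pi^0$. They hold for any size of the annihilation amplitude.

### B. The decay of $D^+\to\pi^+\pi^+\pi^-$

Now $H$ has $I_3=1/2$ and $I=1/2$ or $3/2$. With $|\pi^\pm\rangle=(|\pi^1\rangle\pm i|\pi^2\rangle)/\sqrt2$ and $I^\pm=I^1\pm iI^2$, we have

$$
I^\mp|\pi^\pm\rangle=\mp\sqrt2\,|\pi^0\rangle,\qquad I^-|\pi^0\rangle=\sqrt2\,|\pi^-\rangle,\qquad I^+|D^+\rangle=0,\qquad I^-|D^+\rangle=|D^0\rangle .\tag{4}
$$

Let $A_{+0}$, $A_{+-}$ and $A_{00}$ be the invariant amplitudes for $D^+\to\pi^+\pi^0$, $D^0\to\pi^+\pi^-$ and $D^0\to\pi^0\pi^0$. The operator $[I^+,[I^+,H]]$ would have $I_3=5/2$, so it vanishes. Its matrix element between $D^0$ and $\pi^+\pi^+$ gives the usual triangle relation

$$
A_{+-}-A_{00}=\sqrt2\,A_{+0}.\tag{5}
$$

An outgoing soft $\pi^\mp$ corresponds to $I^\pm/\sqrt2$ in Eq. (2). The three cases are

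$$
\begin{aligned}
\text{soft }\pi^-:&\quad \tfrac1{\sqrt2}\langle\pi^+\pi^+|[I^+,H]|D^+\rangle=-2A_{+0},\\
\text{soft }\pi^+:&\quad \tfrac1{\sqrt2}\langle\pi^+\pi^-|[I^-,H]|D^+\rangle=A_{+0}-\tfrac1{\sqrt2}A_{+-}=-\tfrac1{\sqrt2}A_{00},\\
\text{soft }\pi^0:&\quad \langle\pi^+\pi^0|[I^3,H]|D^+\rangle=\tfrac12A_{+0}.
\end{aligned}\tag{6}
$$

In the corner where both $\pi^+\pi^-$ masses are small, this gives

$$
t_{D^+}(0,0)=-\frac{2\eta}{F}\,A_{+0}.\tag{7}
$$

At this corner, the two decays differ for the same reason that $D^+\to\pi^+\pi^0$ is allowed by isospin and $D_s^+\to\pi^+\pi^0$ is forbidden.

The $D^*$ pole does not contribute as $q\to0$, because $M_{D^*}\neq M$. At the physical pion mass it is close, and it can strongly affect the last two lines of Eq. (6). It is absent from Eq. (7), where it would have to be doubly charged, and from Eq. (3), where it would have to be an isovector $c\bar s$ meson. Only Eqs. (3) and (7) enter our comparison with the data.

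### C. The $S$-wave amplitudes at threshold

The experiments [1–4] represent the amplitude as

$$
\begin{aligned}
t(s_{13},s_{23})&=B(s_{13},\,s_{12}-s_{23})+B(s_{23},\,s_{12}-s_{13}),\\
B(s,\nu)&=\mathcal A_S(s)+\nu\,\mathcal A_P(s)+\left[\nu^2-\tfrac13\kappa^2(s)\right]\mathcal A_D(s).
\end{aligned}\tag{8}
$$

Here $\kappa^2=\beta^2\lambda(M^2,s,m^2)$, $\beta^2=1-4m^2/s$, and $\lambda$ is the Källén function. The ratio $\nu/\kappa$ is the cosine of the helicity angle. The function $\mathcal A_S$ is the $S$-wave fitted in Refs. [8,9]. The functions $\mathcal A_P$ and $\mathcal A_D$ are sums of resonances and are smooth at low mass. The relations of this subsection apply to any amplitude of this form.

Consider the point $s_{13}=s_{23}=4m^2$. It lies outside the Dalitz plot, but each function in Eq. (8) is evaluated there at its physical threshold. At this point $\kappa=0$ and $\nu=\nu_0\equiv M^2-9m^2$, so

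$$
X\equiv\tfrac12\,t(4m^2,4m^2)=\mathcal A_S(4m^2)+\nu_0\,\mathcal A_P(4m^2)+\nu_0^2\,\mathcal A_D(4m^2).\tag{9}
$$

Every invariant containing $p_3$ is small here, since $p_3^2=p_1\cdot p_3=p_2\cdot p_3=m^2$. As $m\to0$ the point therefore tends to the soft-$\pi^-$ corner. The corrections follow from standard chiral power counting. Analytic terms are of order $m^2$. Soft-pion loops and low-mass $\pi\pi$ rescattering, whose vertex is of order $m^2$, add at most a logarithm.

Equations (3) and (7) now give our main result. Up to corrections of order $m^2\ln m^2$,

$$
\boxed{\;D_s^+:\quad \mathcal A_S(4m^2)=-\nu_0\,\mathcal A_P(4m^2)-\nu_0^2\,\mathcal A_D(4m^2)\;}\tag{10}
$$

$$
\boxed{\;D^+:\quad \big|\mathcal A_S(4m^2)+\nu_0\,\mathcal A_P(4m^2)+\nu_0^2\,\mathcal A_D(4m^2)\big|=\frac{|A_{+0}|}{F}\;}\tag{11}
$$

The argument applies equally to $s_{13}=s_{23}=s$ for any $s$ of order $m^2$. There $\nu=\nu_0+O(m^2)$ and $\kappa^2=\beta^2\nu_0^2+O(m^2)$. Subtracting Eq. (9), we find the leading shape just above threshold,

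$$
\mathcal A_S(s)=\mathcal A_S(4m^2)+\tfrac13\beta^2\nu_0^2\,\mathcal A_D(4m^2)+O(m^2\ln m^2).\tag{12}
$$

A $D$-wave is thus accompanied by an $S$-wave term proportional to $3-\beta^2$. This kinematic structure is known from dipion transitions in quarkonium [16].

The mechanism of Ref. [8] corresponds to the special case $\mathcal A_P=\mathcal A_D=0$. The ChUA rescattering terms at threshold vanish in the chiral limit, so $X$ reduces to the tree-level constant. Equation (10) then says that this constant is zero for the $D_s^+$, with no restriction to $W$-emission. Equation (11) fixes the magnitude of the $D^+$ constant, which is the fit parameter $\mathcal D_1$ of Ref. [8].

In the data the higher waves are not negligible. Once the $f_2(1270)$ is produced, Eq. (10) *requires* a threshold $S$-wave in the $D_s^+$ decay, with a phase roughly opposite to that of the $f_2(1270)$ coupling.

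### D. The source of the $f_0(500)$

We now drop the representation (8). The $f_0(500)$ arises from elastic rescattering in the $S$-wave projection $a(s)$ of the isoscalar amplitude

$$
\mathcal T(s,x)=\sum_{b=1}^3t\big(D\to\pi^b(p_1)\,\pi^b(p_3)\,\pi^+(p_2)\big),\qquad s=s_{13},\quad x=s_{23}.\tag{13}
$$

In the chiral limit this rescattering vanishes at $s=0$, so $a(0)$ is the production strength on which it acts. At $s=0$ the helicity cosine is $1-2x/M^2$, and

$$
a(0)=\frac1{M^2}\int_0^{M^2}dx\,\mathcal T(0,x).\tag{14}
$$

Bose symmetry gives $\mathcal T(0,x)=\mathcal T(0,M^2-x)$. Both end points are soft-pion points, and we call their common value $\mathcal T_c$. It vanishes for the $D_s^+$ by Sec. II A. For the $D^+$, adding the three lines of Eq. (6) gives

$$
\mathcal T_c=-\frac{\eta}{F}\left(\frac32A_{+0}+\frac1{\sqrt2}A_{00}\right).
$$

The interference term in $|\mathcal T_c|^2$ can be eliminated with the squared modulus of Eq. (5). The results are

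$$
\mathcal T_c^{D_s^+}=0,\qquad
\big|\mathcal T_c^{D^+}\big|^2=\frac{3|A_{+0}|^2+3|A_{+-}|^2-|A_{00}|^2}{4F^2}.\tag{15}
$$

To pass from the end points to the average, we make the usual assumptions of dispersive treatments of three-body decays [17]. First, with $M^2\to M^2+i0$, $\mathcal T(0,x)$ is analytic apart from the singularities of the $s_{23}$ and $s_{12}$ channels. Second, it grows more slowly than $|x|^2$.

The function $[\mathcal T(0,x)-\mathcal T_c]/[x(x-M^2)]$ then vanishes at infinity and has no poles at $x=0$ or $M^2$. Cauchy's theorem gives

$$
\mathcal T(0,x)=\mathcal T_c+\frac{x(x-M^2)}{\pi}\int\frac{dy\,\rho(y)}{y(y-M^2)}\left[\frac1{y-x}+\frac1{y-M^2+x}\right].\tag{16}
$$

Here $2i\rho$ is the discontinuity in the $s_{23}$ channel, including poles and any anomalous branches. We use the identity

$$
\frac{x(x-M^2)}{y(y-M^2)(y-x)}=\frac1{y-x}-\frac{1-x/M^2}{y}-\frac{x/M^2}{y-M^2}
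$$

and average over $x$. The two terms in the bracket of Eq. (16) contribute equally, and we obtain the sum rule

$$
a(0)=\mathcal T_c+\frac2\pi\int dy\,\rho(y)K(y),\qquad
K(y)=\frac1{M^2}\ln\frac{y}{y-M^2}-\frac1{2y}-\frac1{2(y-M^2)} .\tag{17}
$$

Heavy states are suppressed, since $K\to-M^4/(6y^3)$ at large $y$.

The subtraction term $\mathcal T_c$ is the direct source, which generalizes the tree-level vertex of Ref. [8]. It is zero for the $D_s^+$, and its magnitude for the $D^+$ is fixed by three two-body decay rates. In the $D_s^+$ decay, $a(0)$ is fed only by the crossed channels. The symmetry therefore removes the direct source of the $f_0(500)$, but it does not force the pole to decouple completely.

As an example, take a narrow $f_0(980)$ with mass $m_f$ and width $\Gamma_f$. If it contributes $r/(m_f^2-x)$ to $\mathcal T$, isospin gives it the residue $3r$ in the $s$ channel. Its contribution to $a(0)$ is $2rK(m_f^2)$, and its peak height is $3|r|/(m_f\Gamma_f)$. For $m_f=0.99$ GeV, one has $M^2K=-2.39+i\pi$ in the $D_s^+$ decay. With $\Gamma_f=0.05$ GeV the ratio of the two is $\frac23m_f\Gamma_f|K|\approx0.03$. A strong $f_0(980)$ thus feeds the low-mass source only weakly.

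## III. Numerical results

No fit is performed. All numbers below follow from closed expressions and published parameters. For the LHCb line shapes [1,2], a resonance $R$ with spin $J$ and coefficient $c_R$ contributes to Eq. (9) the term

$$
X_R=c_R\,\frac{\nu_0^J\,F_DF_R}{m_R^2-4m^2},\qquad F_{D,R}=\sqrt{\frac{b_J(z_0)}{b_J(z)}},\tag{18}
$$

with $b_1=1+z^2$ and $b_2=9+3z^2+z^4$. The variable $z$ is the decay momentum in the rest frame of the decaying state times a radius, which is $5\ \mathrm{GeV}^{-1}$ in $F_D$ and $1.5\ \mathrm{GeV}^{-1}$ in $F_R$. It is evaluated at $s=4m^2$, and $z_0$ at $s=m_R^2$. The Gounaris–Sakurai form of the $\rho(770)$ differs from Eq. (18) by about 1% at threshold.

We read the spin-1 angular factor of Refs. [1,2] as the Zemach factor $s_{bc}-s_{ac}$ with $(a,b,c)=(\pi^-,\pi^+,\pi^+)$, following their particle numbering. This equals our $\nu$. The sign matters: with the opposite one, Eq. (19) would become $4.4\,e^{i198^\circ}$ and Eq. (20) would give $|X|=15.5$.

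**Table I.** Threshold terms in the $D_s^+$ decay, with $\nu_0=3.699\ \mathrm{GeV}^2$ and the coefficients of Ref. [2].

| $R$ | $m_R$ (GeV) | $F_R$ | $F_D$ | Magnitude, phase of $c_R$ | $X_R$ |
|---|---|---|---|---|---|
| $\rho(770)$ | 0.7753 | 1.138 | 0.866 | $0.120,\ 79.4^\circ$ | $0.15+0.82i$ |
| $\omega(782)$ | 0.7827 | 1.140 | 0.863 | $0.040,\ -109.9^\circ$ | $-0.09-0.26i$ |
| $\rho(1450)$ | 1.465 | 1.471 | 0.476 | $1.277,\ -115.2^\circ$ | $-0.68-1.45i$ |
| $\rho(1700)$ | 1.720 | 1.619 | 0.283 | $0.873,\ -60.9^\circ$ | $0.25-0.45i$ |
| $f_2(1270)$ | 1.2755 | 1.173 | 0.392 | $1,\ 0^\circ$ | $4.06$ |
| $f_2'(1525)$ | 1.5174 | 1.261 | 0.232 | $0.110,\ 178.1^\circ$ | $-0.20+0.01i$ |

We begin with the $D_s^+$ decay. Equation (10) and Table I give

$$
\mathcal A_S(4m^2)=-3.5+1.3i=(3.7\pm0.4)\,e^{i(159\pm10)^\circ}.\tag{19}
$$

The errors come mainly from the $\rho(1450)$ and $\rho(1700)$ coefficients. Here and below they are added in quadrature, without correlations, and exclude chiral corrections.

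**Table II.** Magnitude and phase of the low-mass $S$-wave in the $D_s^+$ decay, relative to the $f_2(1270)$ coefficient.

| | $\sqrt s=0.28$ GeV | $\sqrt s=0.448$ GeV |
|---|---|---|
| Eqs. (10) and (12) | $3.7,\ 159^\circ$ | $3.0,\ 154^\circ$ |
| BABAR [3] | $2.7\pm2.8,\ (165\pm94)^\circ$ | $2.2\pm1.8,\ (137\pm37)^\circ$ |
| BESIII [4] | $1.2\pm2.2,\ (154\pm101)^\circ$ | $2.8\pm0.8,\ (141\pm17)^\circ$ |
| Constant fitted to the LHCb data [9] | $5.8,\ 157^\circ$ | |

The BABAR and BESIII points in Table II agree with the prediction, although this test is loose. The threshold points have large errors, the chiral corrections grow with $s$, and each experiment has its own model of the higher waves.

The last row is more informative. Ref. [9] describes the LHCb data by a kaon loop plus a free complex constant multiplied by an $I=2$ rescattering factor. After undoing the $180^\circ$ shift made there, the constant is $-5.37+2.30i$. At threshold the rescattering factor is real and smaller than one. Equation (19) reproduces the phase of this constant and about two thirds of its magnitude before that reduction.

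For comparison, the amplitude of Ref. [8] without the $\eta\eta$ channel is, in the isospin limit,

$$
\mathcal A_S=-\frac{\mathcal C\,G_K\,s}{2f^2\det(1-VG)},
$$

where $G_K$ is the kaon loop function and the determinant is taken in the $I=0$ channels. Its Fit I has $\mathcal C=13.15$, $f=93$ MeV and $\mu=0.931$ GeV. At threshold this gives $G_K=-5.3\times10^{-3}$, a determinant of $0.71$, and $|\mathcal A_S|=0.44$. The term required by chiral symmetry is about eight times larger, and it lies in the region where that model falls below the data.

**Table III.** Threshold terms in the $D^+$ decay, with $\nu_0=3.320\ \mathrm{GeV}^2$ and the coefficients of Ref. [1]. The values of $m_R$ and $F_R$ are those of Table I.

| $R$ | $F_D$ | Magnitude, phase of $c_R$ | $X_R$ |
|---|---|---|---|
| $\rho(770)$ | 0.852 | $1,\ 0^\circ$ | $6.15$ |
| $\omega(782)$ | 0.848 | $0.0168,\ -103.3^\circ$ | $-0.02-0.10i$ |
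| $\rho(1450)$ | 0.423 | $2.66,\ 47.0^\circ$ | $1.81+1.94i$ |
| $\rho(1700)$ | 0.222 | $7.41,\ -65.7^\circ$ | $1.26-2.80i$ |
| $f_2(1270)$ | 0.351 | $2.16,\ -100.9^\circ$ | $-1.20-6.22i$ |

In the $D^+$ decay, the measured threshold $S$-wave has magnitude $15.2\pm1.6$ and phase $1.67\pm0.07$ rad [1], that is, $\mathcal A_S=-1.5+15.1i$. Adding the terms in Table III, we get

$$
X_{\rm exp}=6.5+8.0i,\qquad |X_{\rm exp}|=10.3\pm1.5 .\tag{20}
$$

To express $|A_{+0}|/F$ in the same units, let $N=\int|t|^2ds_{13}ds_{23}$ in the LHCb normalization. In physical units the widths are

$$
\Gamma_{3\pi}=\frac{\int|t|^2ds_{13}ds_{23}}{512\pi^3M^3},\qquad \Gamma_{+0}=\frac{p\,|A_{+0}|^2}{8\pi M^2},
$$

with $p=0.924$ GeV. The branching fractions are $\mathcal B_{3\pi}=3.27(18)\times10^{-3}$ and $\mathcal B_{+0}=1.247(33)\times10^{-3}$ [18]. Equation (11) becomes

$$
|X|^2=\frac{N}{64\pi^2F^2Mp}\,\frac{\mathcal B_{+0}}{\mathcal B_{3\pi}}=0.0411\,N .\tag{21}
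$$

We obtain $N$ from the published fit fractions. In the narrow-width approximation the two bands of a resonance contribute

$$
N_\rho=2g^2|c_\rho|^2\,\frac{\kappa^3}{3}\,\frac{\pi}{m_\rho\Gamma_\rho}=413,\qquad
N_{f_2}=2|c_{f_2}|^2\,\frac{4\kappa^5}{45}\,\frac{\pi}{m_{f_2}\Gamma_{f_2}}=190 .\tag{22}
$$

Here $\kappa=2.675$ and $1.771\ \mathrm{GeV}^2$, the widths are $149.1$ and $186.7$ MeV, and $g=1.092$ is the Gounaris–Sakurai numerator. The fit fractions $26.0\%$ and $13.8\%$ give $N=1590$ and $1380$, and hence $|X|=8.1$ and $7.5$. Including this spread and the experimental errors, the prediction is

$$
|X_{\rm th}|=7.8\pm0.5,\qquad |X_{\rm exp}/X_{\rm th}|=1.3\pm0.2 .\tag{23}
$$

The difference is $1.6$ standard deviations before any chiral correction. Without the higher waves, one would compare $7.8$ with $15.2\pm1.6$.

The scalar form factor of the pion indicates how large the chiral corrections may be. At one loop it grows between $s=0$ and threshold by the fraction $(3+4\bar\ell_4)m^2/(4\pi F)^2\approx0.30$, for $\bar\ell_4=4.4$ [19]. This is an estimate of their size, and we have not computed them for the decays. The tests also rely on Eq. (8), which contains no $\pi^+\pi^+$ term.

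The two decays can be put on a common scale. For the $D_s^+$, Eq. (22) gives $N_{f_2}=107$, and the fit fraction $13.7\%$ gives $N\approx780$. Its branching fraction is $1.09\%$ and its lifetime $0.501$ ps [18]. If $|X|$ were the $D^+$ value $|A_{+0}|/F=3.0\times10^{-6}$ times $|V_{cs}/V_{cd}|$, it would be about $9$ in the units of Table II. All central values in that table lie within about $2.5$ of the prediction for $X=0$.

Finally, the two-body rates [18] give $(|A_{+0}|,|A_{+-}|,|A_{00}|)=(2.75,\,4.70,\,5.01)\times10^{-7}$ GeV. The direct source in Eq. (15) is then $|\mathcal T_c|=4.3\times10^{-6}$ for the $D^+$, against zero for the $D_s^+$.

## IV. Summary

We have derived the low-mass difference between $D_s^+\to\pi^+\pi^+\pi^-$ and $D^+\to\pi^+\pi^+\pi^-$ from chiral symmetry and isospin. The corner values in Eqs. (3) and (7) are exact in the chiral limit and hold for every weak topology. Under the usual dispersive assumptions, the direct source of the $f_0(500)$ vanishes for the $D_s^+$ and is fixed by the $D\to\pi\pi$ rates for the $D^+$. Since this holds whatever the scalar mesons are made of, the absence of a direct source is not by itself evidence for a molecular structure.

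The threshold relations (10) and (11) turn quantities that were fitted or omitted into predictions. They give the strength of the $D^+$ amplitude and the phase and approximate size of the low-mass $D_s^+$ amplitude, at about the accuracy expected at leading chiral order. They do not determine the line shape up to the $f_0(980)$, for which a coupled-channel amplitude is still needed. In such an amplitude they can serve as subtraction conditions. The zeros predicted for $D_s^+\to\pi^+\pi^0\pi^0$ offer a further test.
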